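# Sharp Bounds for Finite Semiprimitive Permutation Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain best possible bounds, in terms of the degree $n$, for the order, base size, minimal degree, fixed point ratio and chief length of a finite semiprimitive group. The bound on the chief length is $\frac52\log_3 n$. It improves the known bound even for primitive groups, and we determine the groups attaining it. The other four bounds come from a classification of the semiprimitive groups with large order, large base size or small minimal degree.

## 1. Introduction

The order, base size and minimal degree of a primitive group are now tightly controlled by its degree. Praeger and Shalev [17] carried the classical bounds over to quasiprimitive groups, and Bamberg [2] to innately transitive groups. Giudici and Morgan [5] asked what happens for semiprimitive groups, whose normal structure is much less restricted. Morgan, Praeger and Rosa [15] gave the first general bounds. Here we replace each of their five bounds by a sharp one.

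We use the following conventions.

1. All groups are finite, $|\Omega|=n\ge2$, and $\log$ means $\log_2$.
2. $S_X$ and $A_X$ are the symmetric and alternating groups on $X$.
3. $\nu(x)$ is the number of prime factors of $x$, counted with multiplicity.

### 1.1. Semiprimitive Groups

A transitive group is *semiprimitive* if it has no normal subgroup that is both intransitive and non-semiregular. One family of such groups plays a special role.

**Definition 1.1.** Let $a\ge5$, $1\le j<a/2$ and $k\ge1$.

1. A *large base group* with parameters $(a,j,k)$ is a primitive group between $(A_a)^k$ and $S_a\wr S_k$, acting on $k$-tuples of $j$-subsets of $\{1,\dots,a\}$.
2. A transitive group $G$ is of *alternating type* with parameters $(a,j,k)$ if it induces such a large base group on a block system, and has a transitive normal subgroup $K$ mapping isomorphically onto $(A_a)^k$ such that $K_\omega\ge(A_{a-j})^k$. Here $(A_{a-j})^k$ is the pointwise stabiliser of the $j$-subsets labelling the block of $\omega$.

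In (2), $K$ is a minimal normal subgroup. So groups of alternating type are innately transitive, and hence semiprimitive.

### 1.2. Bounds

Let $G$ be semiprimitive with $A_\Omega\not\le G$. By [15, Theorem 1.5], we have $|G|<4^n$, $m(G)\ge(\sqrt n-1)/2$ and $l(G)\le2\log n$, and $b(G)\le4\sqrt n\log n$ for large $n$. Also $\mathrm{fpr}(G)\le4/7$, unless the quotient of $G$ by some maximal intransitive normal subgroup has a product of alternating groups as its socle. (The notation is recalled in Section 2.1.) Our main result is as follows.

**Theorem 1.2.** *Let $G\le S_\Omega$ be semiprimitive of degree $n$, with $A_\Omega\not\le G$.*

1. *Unless $G$ is a $4$-transitive Mathieu group,*
$$|G|\le\max\{n^{1+\lfloor\log n\rfloor},\ 2(\lfloor\sqrt n\rfloor!)^2\}.$$
*If $n\ge169$ then $|G|\le2(\lfloor\sqrt n\rfloor!)^2$, with equality exactly when $n=a^2$ and $G=S_a\wr S_2$.*
2. $b(G)\le\max\{7,\sqrt n\}$.
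3. $m(G)\ge\min\{n/2,\ 2\sqrt n\}$.
4. *Either $G$ is of alternating type, or $\mathrm{fpr}(G)\le4/7$.*
5. *$l(G)\le\frac52\log_3n$. Equality holds exactly when $G=\mathrm{AGL}_2(3)$, or $G=\mathbb F_3^d\rtimes P$ is affine, with $d\ge2$ a power of $2$ and $P$ a Sylow $2$-subgroup of $\mathrm{GL}_d(3)$.*

Each bound is attained in infinitely many degrees (Section 4). We do not determine the extreme values in every individual degree.

For primitive groups, parts (1)–(4) follow from work of Maróti [13], Moscatiello and Roney-Dougal [16], and Guralnick and Magaard [8]. The bound $\max\{25,\sqrt n\}$ for primitive base sizes is in [9]. It is remarked in [15] that the bound $m(G)\ge2(\sqrt n-1)$ of Liebeck and Saxl [12] extends to semiprimitive groups, with one exception.

Part (5) appears to be new for primitive groups too, where the previous bound was $2\log n$ [14, Chapter 10]. Our constant is
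$$\kappa:=\frac{5}{2\log3}=1.577\ldots,\qquad\text{so that}\quad \tfrac52\log_3n=\kappa\log n .$$
This number is also the exponent in the bounds of Wolf [19] for nilpotent linear groups, and of Keller and Yang [10] for nilpotent quotients of primitive groups. Our induction is modelled on that of Glasby, Praeger, Rosa and Verret [6] for composition length, where the sharp constant is $8/3$.

The authors of [15] chose mainly to generalise classification-free bounds. Our results use the Classification of Finite Simple Groups.

### 1.3. Classification

Parts (1)–(4) rest on the next theorem, which extends the results of [8, 13, 16] to semiprimitive groups with no loss in the bounds. Order theorems of this kind, with unspecified constants, were known for quasiprimitive and innately transitive groups [17, 2].

**Theorem 1.3.** *Let $G$ be a semiprimitive group of degree $n$ that is not of alternating type.*

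1. *$|G|<n^{1+\lfloor\log n\rfloor}$, unless $G$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$ in its $4$-transitive action.*
2. *$b(G)\le\lceil\log n\rceil+1$, unless $G=M_{24}$ and $n=24$.*
3. *$\mathrm{fpr}(G)\le4/7$. If $\mathrm{fpr}(G)>1/2$, then $n\ge27$ and the socle of each primitive quotient action of $G$ is a power of $\mathrm U_4(2)$, $\mathrm{Sp}_{2d}(2)$ $(d\ge3)$ or $\Omega^\pm_{2d}(2)$ $(d\ge4)$.*

For imprimitive groups the exponents improve, outside a single family.

**Corollary 1.4.** *Let $G$ be semiprimitive and imprimitive of degree $n$. Either $n=a(a-1)$ and $A_a\le G\le S_a\times C_2$ acts on ordered pairs of distinct points, or*
$$b(G)\le c_0n^{1/3}\quad\text{and}\quad m(G)\ge n^{2/3}/c_0,$$
*where $c_0$ is an absolute constant.*

## 2. Preliminaries

### 2.1. Group Theoretic Quantities

The *base size* $b(G)$ is the least size of a set of points with trivial pointwise stabiliser. Note that $|G|<n^{\max\{b(G),2\}}$. We write $\mathrm{fpr}(x)$ for the proportion of points fixed by $x$, and $\mathrm{fpr}(G)$ for its maximum over $x\ne1$. The *minimal degree* is $m(G)=n(1-\mathrm{fpr}(G))$. The *chief length* $l(G)$ is the number of factors in a chief series.

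### 2.2. Primitive Groups

**Theorem 2.1.** *Let $L$ be primitive of degree $r\ge2$. In (1)–(3), assume that $L$ is not a large base group.*

1. [13, Theorem 1.1] *Either $|L|<r^{1+\lfloor\log r\rfloor}$, or $L$ is one of the four Mathieu groups in Theorem 1.3(1).*
2. [16, Theorem 1] *Either $b(L)\le\lceil\log r\rceil+1$, or $L=M_{24}$, $r=24$ and $b(L)=7$.*
3. ([8]; see also [3, Theorem 4]) *If $\mathrm{fpr}(L)>1/2$, then $\mathrm{fpr}(L)\le4/7$, $r\ge27$, and the socle of $L$ is a power of one of the groups in Theorem 1.3(3).*
4. [6, Theorems 1.3 and 1.5] *The composition length of $L$ is at most $\frac83\log r-\frac43$. It is less than $1.44\log r$ if $L$ is not affine.*

The sources of (1) and (2) also exclude product actions with $a\le4$. For these, the proof of the next lemma gives $b(L)\le a+k-2\le1+\lfloor\log r\rfloor$, so both statements hold.

**Lemma 2.2.** *Let $L$ be a large base group with parameters $(a,j,k)$.*

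1. *$b(L)\le a+k-2$. If $(j,k)=(2,1)$ then $b(L)\le2a/3$.*
2. *Elements of $L$ outside $(S_a)^k$ fix at most $1/5$ of the points, and*
$$1-\mathrm{fpr}(L)\ge\frac{2j(a-j)}{a(a-1)}\ge\frac2a.$$

*Proof.* (1) Choose $j$-subsets in turn, each separating two points not yet separated. After at most $a-1$ steps we have a base for $S_a$. An element fixing the corresponding constant $k$-tuples merely permutes coordinates, and $k-1$ further tuples distinguish the coordinates.

For $(j,k)=(2,1)$, take two pairs inside each of $\lfloor a/3\rfloor$ disjoint triples. If two points are left over, add a pair containing exactly one of them.

(2) If an element moves a coordinate, then in each of its fixed tuples one entry is determined by another. This gives the first assertion. If $y\in S_a$ sends $\alpha$ to $\beta\ne\alpha$, then $y$ moves every $j$-subset containing exactly one of $\alpha,\beta$. The proportion of such subsets is $2j(a-j)/(a(a-1))$, which is at most $5/8$. ∎

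### 2.3. Structure Theory

The first lemma is essentially contained in [15, Section 5].

**Lemma 2.3.** *Let $G$ be semiprimitive, and let $\Delta$ be a system of at least two blocks of size $s$. The kernel $M$ of $G$ on $\Delta$ is semiregular, and*
$$|G|\le s|G^\Delta|,\quad b(G)\le b(G^\Delta),\quad \mathrm{fpr}(G)\le\mathrm{fpr}(G^\Delta),\quad l(G)\le l(G^\Delta)+\log s.$$

*Proof.* As $M$ is intransitive it is semiregular, so $|M|\le s$. Representatives of the blocks in a base for $G^\Delta$ form a base for $G$. Nontrivial elements of $M$ fix no point, and every fixed point of an element lies in a fixed block. ∎

The next lemma replaces the case analysis of centralisers in [15, Section 3]. Faithful actions of $G_\omega$ are exploited in a similar way in [5, Section 3].

**Lemma 2.4.** *Let $N$ be a semiregular normal subgroup of a semiprimitive group $G$.*

1. *If $x\in G$ does not centralise $N$, then $\mathrm{fpr}(x)\le1/2$.*
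2. *If $C_G(N)$ is intransitive, then $b(G)\le1+\lfloor\log n\rfloor$ and $\mathrm{fpr}(G)\le1/2$.*

*Proof.* Let $x\in G_\omega$ and $g\in N$. Then $x$ fixes $\omega^g$ if and only if $gxg^{-1}x^{-1}\in N_\omega=1$. So $x$ fixes exactly $|C_N(x)|$ points of $\omega^N$, which gives (1).

In (2), $C_G(N)$ is semiregular, so no nontrivial element with a fixed point centralises $N$. Hence $\mathrm{fpr}(G)\le1/2$. Moreover, $\omega$ and its images under a generating set of $N$ form a base, and $N$ has a generating set of size at most $\log n$. ∎

**Lemma 2.5.** *Let $X$ be a group.*

1. *If $N\trianglelefteq X$ then $l(X)\le l(N)+l(X/N)$. Equality implies that every chief factor of $X$ inside $N$ is a chief factor of $N$.*
2. *If $X$ is subdirect in $X_1\times\dots\times X_k$ then $l(X)\le\sum l(X_i)$. Equality implies that $X$ is the whole product.*
3. *If $X$ is a permutation group of degree $d$ with $w$ orbits, then $l(X)\le d-w$.*
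4. *If $T$ is nonabelian simple and $T^k\le X\le\mathrm{Aut}(T^k)$, then $l(X)\le k\,(1+\nu(|\mathrm{Out}\,T|))$.*

*Proof.* Part (1) is clear. For (2) we may take $k=2$. The kernel of $X\to X_1$ is a normal subgroup of $X_2$ on which $X$ acts as $X_2$ does, and the claim follows.

For (3), use induction on $d$. Part (2) handles intransitive groups. If $X$ is transitive with a nontrivial system of $k$ blocks, the kernel on blocks has at least $k$ orbits, so $l(X)\le(d-k)+(k-1)$. If $X$ is primitive, Theorem 2.1(4) gives $l(X)<d$ for $d\ne4$, while $l(A_4)=2$ and $l(S_4)=3$.

For (4), let $X$ have $w$ orbits on the simple factors. By (3), $l(X)\le w+k\,\nu(|\mathrm{Out}\,T|)+(k-w)$. ∎

We also need the following result of Aschbacher and Guralnick [1, Lemma 2.7], in the form given in [6, Section 2].

**Lemma 2.6.** *If a nonabelian simple group $T$ has a proper subgroup of index $m$, then $|\mathrm{Out}\,T|<m/2$ or $(T,m)=(A_6,6)$.*

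### 2.4. Properties of Alternating and Symmetric Groups

We use some standard facts about covering groups (see [18, Section 2.7]). For $a\ge5$ the Schur multiplier of $A_a$ has order $2$, except that it has order $6$ for $a=6,7$. Double transpositions lift to elements of order $4$ in $2.A_a$. In $3.A_6$ and $3.A_7$ the Sylow $3$-subgroups are extraspecial of order $27$, and automorphisms inducing odd permutations invert the centre.

We also use [4, Theorem 5.2A]. If $u\ge5$ and $R\le A_u$ has index $i<\binom u{\lfloor u/2\rfloor}$, then one of the following holds:

- $R$ stabilises a set $X$ with $|X|>u/2$ and contains $A_X$;
- $u$ is even and $i=\frac12\binom u{u/2}$;
- $(u,i)$ is $(5,6)$, $(6,6)$, $(6,15)$, $(7,15)$, $(8,15)$ or $(9,120)$.

In particular, the first alternative holds whenever $i<2^{u-1}/(u+1)$.

**Lemma 2.7.** *Let $a\ge5$ and $1\le j<a/2$. Suppose that $Q\le A_a$ stabilises a $j$-subset and has index less than $2^{a-2}$. Then $Q\ge A_X$ for some $X$ with $|X|>a/2$ and $|X|\ge4$.*

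*Proof.* Let $U$ be the complement of the $j$-subset, and put $u=a-j$ and $R=Q\cap A_U$. The ratio $\binom aj/a$ is nondecreasing in $a$, and at $a=2j+1$ it is the $j$th Catalan number. So $\binom aj\ge2^{j-1}a$, and
$$|A_U:R|\le|A_a:Q|\Big/\binom aj<\frac{2^{u-1}}a\le\frac{2^{u-1}}{u+1}.$$
If $u\le4$, this forces $u=4$ and $R=A_U$, as required.

If $u\ge5$, then $R$ stabilises some $X\subseteq U$ with $|X|>u/2$ and contains $A_X$. Suppose that $|X|\le a/2$. Then $j$, $u-|X|$ and $|X|$ are positive, are at most $a/2$, and sum to $a$. Hence
$$|A_a:Q|\ge\frac{a!}{j!\,(u-|X|)!\,|X|!}\ge\frac{a!}{\lfloor a/2\rfloor!\,(\lceil a/2\rceil-1)!}\ge\frac a2\cdot\frac{2^a}{a+1}>2^{a-2},$$
a contradiction. So $|X|>a/2\ge3$. ∎

**Lemma 2.8.** *Let $a\ge5$, and let $1\ne y\in S_a$ normalise $Q\le A_a$. Suppose that $Y=Q\langle y\rangle$ is intransitive and contains more than half of the $A_a$-conjugates of $y$. Then $Y$ has an orbit $X$ such that $A_X\le Q$, $|X|>a/2$ and $|X|\ge\min\{5,a-1\}$.*

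*Proof.* Fix a point $\alpha_0$ moved by $y$. For uniformly random $g\in A_a$, put $z=y^g$, $\alpha=\alpha_0^g$ and $\beta=\alpha^z$. Then $(\alpha,\beta)$ is a uniformly random pair of distinct points. If $z\in Y$, then $\alpha$ and $\beta$ lie in the same $Y$-orbit. Let $X$ be a largest orbit, with $|X|=u$, and put $v=a-u\ge1$. Then $(u-1)/(a-1)>1/2$, so $u>(a+1)/2$.

Suppose that $u=4$, so $a\le6$. If $a=6$, then $\Pr(z\in Y)\le14/30$, which is impossible. If $a=5$, then $y$ fixes more than half of the points and so is a transposition. Then $Y$ contains six transpositions, so $Y=S_X$ and $Q=A_X$.

Now let $u\ge5$, and suppose that $Y^X\not\ge A_X$. Let $L_0$ be a maximal subgroup of $L=A_XY^X$ containing $Y^X$. Then $L$ is faithful and primitive on the cosets of $L_0$; let $\theta$ be its fixed point ratio. For any nontrivial element of $S_X$, the proportion of its $A_X$-conjugates lying in $Y^X$ is at most $\theta$.

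By Theorem 2.1(3), either $\theta\le1/2$ or this action is a large base action. Since $L_0$ is transitive on $X$, the second possibility requires $u=6$, and then $\theta\le2/3$ by Lemma 2.2.

Conditional on $z$ preserving $X$ and $\alpha,\beta\in X$, the restriction $z^X$ is nontrivial and its distribution is invariant under conjugation by $A_X$. Therefore
$$\Pr(z\in Y)\le\frac{\theta u(u-1)+v(v-1)}{a(a-1)}.$$
As $1\le v<u$, this is at most $1/2$ both when $\theta\le1/2$ and when $u=6$ and $\theta\le2/3$. This contradiction shows that $Y^X\ge A_X$.

Finally $v!<u!/2$, so the kernel of $Y$ on the complement of $X$ induces a nontrivial normal subgroup of $Y^X$. Hence $A_X\le Y$, and so $A_X\le Y'\le Q$. ∎

### 2.5. Numerical Lemma

**Lemma 2.9.** *Let $n\ge169$ and $c=\lfloor\sqrt n\rfloor$.*

1. *$n^{5c/8}<(c!)^2$ and $1+\lfloor\log n\rfloor\le5c/8$.*
2. *$(c+1)^2\,(\lfloor\sqrt2(c+1)\rfloor-1)!<(c!)^2$.*

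*The following also hold.*

3. *If $a\ge5$ and $k\ge3$, then $a+k-2\le\frac58\lfloor a^{k/2}\rfloor$.*
4. *If $5\le a\le18$ and $\gamma=\binom a2$, then $a!<\gamma^{1+\lfloor\log\gamma\rfloor}$.*

*Proof.* The inequality $(c+1)^{5c/8}<c!$ holds for $c=13$. Increasing $c$ by one multiplies its left side by less than $(3(c+2))^{5/8}<c+1$, so it holds for all $c\ge13$. Also $1+\lfloor\log n\rfloor=8$ for $13\le c\le15$, and $1+2\log(c+1)\le5c/8$ for $c\ge16$. This proves (1).

Part (2) holds for $c=13$ and $c=14$. Increasing $c$ by two multiplies its left side by at most $4(c+3)^3$, which is less than $(c+1)^2(c+2)^2$.

Part (3) holds for $(a,k)=(5,3)$, and increasing $a$ or $k$ by one increases $\lfloor a^{k/2}\rfloor$ by at least $2$. Part (4) is a direct check. ∎

## 3. Covers

### 3.1. Covers of Large Base Groups

**Proposition 3.1.** *Let $G$ be semiprimitive of degree $n$, inducing a large base group on a block system $\Delta$. If $b(G)>1+\lfloor\log n\rfloor$ or $\mathrm{fpr}(G)>1/2$, then $G$ is of alternating type.*

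*Proof.* Let $G^\Delta$ have parameters $(a,j,k)$, and let $M$ be the kernel of $G$ on $\Delta$. By Lemma 2.4(2), $C_G(M)$ is transitive. Its image in $G^\Delta$ therefore contains the unique minimal normal subgroup $(A_a)^k$.

Let $K$ be the last term of the derived series of the preimage of $(A_a)^k$ in $C_G(M)$. Then $K$ is perfect and normal in $G$, with $Z(K)=K\cap M$ and $K/Z(K)\cong(A_a)^k$. So $K$ is a central product of quasisimple groups $K_1,\dots,K_k$, which $G$ permutes transitively. Since $C_G(K)\le M$ is intransitive, Lemma 2.4(2) shows that $K$ is not semiregular. Hence $K$ is transitive.

For $\omega\in\Omega$ put $Q=(K_1)_\omega$. As $M$ is semiregular, $Q\cap Z(K_1)=1$. So $Q$ is isomorphic to its image $\overline Q\le A_a$, and $\overline Q$ stabilises a $j$-subset.

**Claim 1.** *For a suitable $\omega$ and numbering of the $K_i$, we have $\overline Q\ge A_X$ with $|X|>a/2$ and $|X|\ge4$.*

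*Case A: $b(G)>1+\lfloor\log n\rfloor$.* Lemmas 2.2 and 2.3 give $b(G)\le a+k-2$, so $n<2^{a+k-3}$. The group $K_1$ has at least $2^{k-1}$ orbits, because it fixes the last $k-1$ labels of each block. These orbits have equal length, because $K_1\trianglelefteq K$. Thus
$$|Z(K_1)|\cdot|A_a:\overline Q|<2^{a-2},\tag{3.1}$$
and Lemma 2.7 applies.

*Case B: some $x\ne1$ has $\mathrm{fpr}(x)>1/2$.* Then $x\notin M$. By Lemma 2.2, $x$ induces an element of $(S_a)^k$, and we may assume that its first coordinate $y$ is nontrivial. Now $x$ normalises $K_1$ and fixes more than half of the points in some $K_1$-orbit. Take $\omega$ to be one of these points.

If $g\in K_1$ and $x$ fixes $\omega^g$, then $gxg^{-1}x^{-1}\in Q$. So $Y=\overline Q\langle y\rangle$ contains more than half of the $A_a$-conjugates of $y$. Also $y$ normalises $\overline Q$, and $Y$ stabilises the first label of the block of $\omega$. Hence Lemma 2.8 applies, and we take $X$ as in that lemma. This proves Claim 1.

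**Claim 2.** $Z(K_1)=1$.

The group $\overline Q$ contains a double transposition, and this lifts to an involution in $Q$. So $|Z(K_1)|$ is odd. The only case left to exclude is $K_1=3.A_a$ with $a\in\{6,7\}$. Here every subgroup of order $9$ contains the centre, so $9$ does not divide $|\overline Q|$.

In Case A, the left side of (3.1) is then at least $3\cdot6$ for $a=6$, and at least $3\cdot21$ for $a=7$. Both contradict (3.1).

In Case B, we get $|X|=5$, and $y$ fixes more than half of the $5$-subsets. By Lemma 2.4(1), $x$ centralises $Z(K_1)\le M$, so $y$ is even. But a nontrivial even permutation fixes at most $3$ of the six $5$-subsets when $a=6$, and at most $6$ of the twenty-one when $a=7$. This proves Claim 2.

We now have $K=K_1\times\dots\times K_k\cong(A_a)^k$. The $Q$-conjugates of $X$ meet pairwise, so the $Q$-conjugates of $A_X$ generate $A_{X_1}$, where $X_1$ is the $Q$-orbit containing $X$. Write $|X_1|=a-j'$, so that $1\le j'<a/2$.

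Since $G=KG_\omega$, the group $G_\omega$ permutes the subgroups $(K_i)_\omega$ transitively. So each $(K_i)_\omega$ has a unique orbit $X_i$ of length $a-j'$ and contains $A_{X_i}$. The image of $G_\omega$ in $S_a\wr S_k$ fixes the tuple of complements of the $X_i$. Therefore $G$ induces a large base group with parameters $(a,j',k)$ on a block system, and $K_\omega\ge\prod_iA_{X_i}$. ∎

### 3.2. Proof of Theorem 1.3

Let $\Delta$ be any system of $r\ge2$ blocks of size $s$ on which $G$ acts primitively. If $G^\Delta$ is a large base group, then Proposition 3.1 gives $b(G)\le1+\lfloor\log n\rfloor$ and $\mathrm{fpr}(G)\le1/2$. All three assertions follow.

Otherwise they follow from Theorem 2.1 and Lemma 2.3, except when $G^\Delta$ is one of the four Mathieu groups and $s\ge2$. In that case $|G^\Delta|<2r^{2+\lfloor\log r\rfloor}$, so
$$|G|<2s\,r^{2+\lfloor\log r\rfloor}\le n^{2+\lfloor\log r\rfloor}\le n^{1+\lfloor\log n\rfloor}.$$
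For $M_{24}$ we also have $b(G)\le7\le\lceil\log n\rceil+1$, since $n\ge48$. ∎

## 4. Examples

**Example 4.1.** Let $G=S_a\wr S_2$ act on $n=a^2$ points, with $a\ge5$. Then $|G|=2(a!)^2$, and a transposition in one factor moves $2\sqrt n$ points. A set of $a-1$ points either misses two values in some coordinate or lies on the graph of a permutation. In both cases a nontrivial element fixes it pointwise. Together with Lemma 2.2, this gives $b(G)=\sqrt n$ and $m(G)=2\sqrt n$.

**Example 4.2.** The other terms in Theorem 1.2(1)–(3) are also needed. The group $\mathrm{AGL}_d(2)$ has minimal degree $n/2$ and order greater than $\frac14n^{1+\log n}$. For $n=128$ its order exceeds $2(\lfloor\sqrt n\rfloor!)^2$. The group $M_{24}$ has base size $7$.

**Example 4.3.** The group $\mathrm{Sp}_6(2)\wr S_k$ of degree $28^k$ has fixed point ratio $4/7$. In a group of alternating type, a $3$-cycle in one factor of $K$ fixes a proportion at least $\binom{a-j}3/\binom a3$ of the points. This tends to $1$ as $a\to\infty$ with $j$ fixed, so the exception in Theorem 1.2(4) is necessary.

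**Example 4.4.** For even $d$, a Sylow $2$-subgroup $P$ of $\mathrm{GL}_d(3)$ is the wreath product of the semidihedral group $\Gamma\mathrm L_1(9)$ of order $16$ with a Sylow $2$-subgroup of $S_{d/2}$. Thus $|P|\le2^{5d/2-1}$, with equality exactly when $d$ is a power of $2$. In that case $P$ is irreducible, and the primitive group $\mathbb F_3^d\rtimes P$ has chief length $5d/2=\frac52\log_3n$. Also $l(\mathrm{GL}_2(3))=4$, so $l(\mathrm{AGL}_2(3))=5=\frac52\log_39$.

## 5. Bounds

We prove the five parts of Theorem 1.2 in turn. If $G$ is of alternating type with parameters $(a,j,k)$, then $n$ is a multiple of $\binom aj^k$, and by Lemma 2.3 the bounds on $b$ and $\mathrm{fpr}$ in Lemma 2.2 hold for $G$. If $j=1$, then $(A_{a-1})^k$ is the full stabiliser of a block in $K$, so the blocks are singletons. In particular $(j,k)\ne(1,1)$, since $A_\Omega\not\le G$.

### 5.1. Order

Put $c=\lfloor\sqrt n\rfloor$. By Lemma 2.9(1), $n^{1+\lfloor\log n\rfloor}<(c!)^2$ for $n\ge169$. By Theorem 1.3(1), we may therefore assume that $G$ is of alternating type. Lemma 2.3 gives
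$$|G|\le n\,(a!)^k\,k!\Big/\binom aj^k.$$

*Suppose $k\ge3$.* If $n\ge169$, then $b(G)\le a+k-2\le5c/8$ by Lemma 2.9(3), so $|G|<(c!)^2$. If $n\le168$, then $n=5^3$ and $b(G)\le6$, so $|G|<n^{1+\lfloor\log n\rfloor}$.

*Suppose $k=2$.* Then $c\ge a$ and $|G|\le2n((a-1)!)^2$. If $c>a$, then
$$|G|<2\big((c+1)(c-2)!\big)^2<2(c!)^2.$$
If $c=a$, then $j=1$ and $n=a^2$. So $G\le S_a\wr S_2$, and $|G|\le2(c!)^2$ with equality only for the full wreath product.

*Suppose $k=1$.* Then $j\ge2$, so $n\ge\binom a2$ and $|G|\le n\,a!/\binom a2=2n(a-2)!$. If $n\le168$, then $a\le18$, and Lemma 2.9(4) gives $|G|<n^{1+\lfloor\log n\rfloor}$. If $n\ge169$, then $(a-1)^2<2n<2(c+1)^2$, and Lemma 2.9(2) gives $|G|<2(c!)^2$. ∎

### 5.2. Base Size

We have $\lceil\log n\rceil+1\le7$ for $n\le64$, and $\lceil\log n\rceil+1\le\sqrt n$ for $n\ge65$. By Theorem 1.3(2), we may assume that $G$ is of alternating type. There are three cases.

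- If $k\ge2$, then $b(G)\le a+k-2\le a^{k/2}\le\sqrt n$.
- If $k=1$ and $j=2$, then $b(G)\le2a/3$. This is at most $7$ for $a\le8$, and at most $\binom a2^{1/2}\le\sqrt n$ for $a\ge9$.
- If $k=1$ and $j\ge3$, then $b(G)\le a-1$. This is at most $7$ for $a\le8$, and at most $\binom a3^{1/2}\le\sqrt n$ for $a\ge9$. ∎

### 5.3. Minimal Degree

Suppose that $G$ is not of alternating type. By Theorem 1.3(3), either $m(G)\ge n/2$, or $n\ge27$ and $m(G)\ge3n/7\ge2\sqrt n$.

Now let $G$ be of alternating type. If $k\ge2$, then $m(G)\ge2n/a\ge2\sqrt n$. If $k=1$, then $j\ge2$ and
$$m(G)\ge2n(a-2)\Big/\binom a2.$$
For $a=5$ the right side is $3n/5$. For $a\ge6$ we have $(a-2)^2\ge\binom a2$, so $m(G)\ge2n\big/\binom a2^{1/2}\ge2\sqrt n$. ∎

### 5.4. Fixed Point Ratio

Theorem 1.2(4) is contained in Theorem 1.3(3). ∎

### 5.5. Chief Length

The main step is a sharp bound for linear groups.

**Theorem 5.1.** *Let $V\ne0$ be a finite vector space over $\mathbb F_p$, and let $H\le\mathrm{GL}(V)$. If $V$ is a direct sum of $w$ irreducible $H$-modules, then*
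$$l(H)\le\kappa\log|V|-w.$$
*For $w=1$, equality holds exactly when $H=\mathrm{GL}_2(3)$, or $H$ is a Sylow $2$-subgroup of $\mathrm{GL}_d(3)$ with $d\ge2$ a power of $2$.*

*Proof.* The listed groups attain equality by Example 4.4. For the rest we use induction on $|V|$, over all primes $p$. Lemma 2.5(2) handles $w\ge2$, so let $H$ be irreducible.

**Case 1: $H$ is imprimitive.** Let $H$ permute the summands of $V=V_1\oplus\dots\oplus V_k$, where $k\ge2$, with kernel $B$. By Clifford's theorem $B$ is completely reducible, and it has at least $k$ summands. By Lemma 2.5,
$$l(H)\le l(B)+l(H/B)\le(\kappa\log|V|-k)+(k-1).$$

Suppose that equality holds. Then each $B_i=B^{V_i}$ is irreducible and attains equality, and $B=\prod B_i$. Moreover, every chief factor of $H$ inside $B$ is a chief factor of $B$.

If $B_i=\mathrm{GL}_2(3)$, then $O_2(B)/Z(B)$ is a sum of $k$ nonisomorphic irreducible $B$-modules, which $H$ permutes transitively. It is thus a chief factor of $H$ but not of $B$, a contradiction.

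So $p=3$ and the $B_i$ are Sylow $2$-subgroups. All chief factors of $H$ inside $B$ then have order $2$. The group $H/B$ acts faithfully on $\{\pm1\}^k\le B$, and this action is unipotent. Hence $H$ is a $2$-group. Its order is $2^{5d/2-1}$, where $d=\dim V$, and Example 4.4 shows that $H$ is as stated.

**From now on $H$ is primitive.** Let $F$ be maximal among the subfields of $\mathrm{End}(V)$ normalised by $H$, and let $|F|=q=p^f$. Put $C=C_H(F)$ and $Z=H\cap F^\times$. Then $|H:C|$ divides $f$. Note that $\nu(f)\le f/2\le\frac12\log q$.

**Case 2: $C=Z$.** Here $l(H)\le\nu(q-1)+\nu(f)$.

If $p=2$ and $f\ge3$, this is at most $f/\log3+f/2<\kappa f-1$. If $p$ is odd and $q\ge17$, it is less than $1.32\log q<\kappa\log q-1$. For the remaining values $q=2,3,4,5,7,9,11,13$, it equals $0,1,2,2,2,4,2,3$ respectively.

So $l(H)\le\kappa\log q-1\le\kappa\log|V|-1$. Equality forces $|V|=q=9$ and $H=\Gamma\mathrm L_1(9)$.

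**Case 3: $C>Z$.** Choose a minimal normal subgroup $N/Z$ of $H/Z$ with $N\le C$. The $F$-algebra $F[N]$ spanned by $N$ is semisimple by Clifford's theorem, and simple by primitivity. Its centre is a field containing $F$ and normalised by $H$, so it equals $F$.

Thus $F[N]\cong M_{e_1}(F)$ with $e_1\ge2$, and $Z(N)=Z$. Correspondingly $V=V_1\otimes_FV_2$, where $\dim_FV_i=e_i$.

The group $D=C_C(N)$ is normal in $H$, so it acts faithfully and completely reducibly on $V_2$. By induction,
$$l(H)\le\nu(f)+l(C/D)+\kappa e_2\log q-1.$$
The desired bound therefore holds strictly whenever
$$\nu(f)+l(C/D)<\kappa\,e_2(e_1-1)\log q.\tag{5.1}$$

*Case 3a: $N/Z$ is an elementary abelian $\rho$-group, for a prime $\rho$.* Commutation gives a nondegenerate pairing $N/Z\times N/Z\to Z$, so $\rho$ divides $q-1$. Representatives of the cosets of $Z$ in $N$ afford distinct characters under conjugation by $N$. They therefore form a basis of $F[N]$, and $|N/Z|=e_1^2<|V|$.

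By nondegeneracy, every automorphism of $N$ that is trivial on $Z$ and on $N/Z$ is inner. So $C/ND$ acts faithfully on $N/Z$. This action is completely reducible by Clifford's theorem, say with $w'$ summands. By induction,
$$l(C/D)=w'+l(C/ND)\le2\kappa\log e_1.$$
We now check (5.1).

- If $e_1\ge4$, then $q\ge3$ and $2\kappa\log e_1<(\kappa(e_1-1)-\frac12)\log3$.
- If $e_1=3$, then $q\ge4$ and $2\kappa\log3=5<2(2\kappa-\frac12)$.
- If $e_1=2$, then $q$ is odd and $l(C/D)\le3$. For $q\ge7$ use $3<(\kappa-\frac12)\log7$. For $q=5$ use $3<\kappa\log5$. For $q=3$ and $e_2\ge2$ use $3<\frac52e_2$.

This leaves $q=3$, $e_1=2$ and $e_2=1$. Then $H\le\mathrm{GL}_2(3)$, with $|Z|=2$ and $H/Z\cong A_4$ or $S_4$. So $l(H)\le4=\kappa\log9-1$, with equality only for $H=\mathrm{GL}_2(3)$.

*Case 3b: $N/Z\cong T^k$ with $T$ nonabelian simple.* The group $N$ is generated by $Z$ and $k$ commuting quasisimple groups $N_i$, which are conjugate under $H$. The algebras $F[N_i]$ are semisimple, commute with each other, and generate $F[N]$. So each is isomorphic to $M_{e_0}(F)$, where $e_0\ge2$ and $e_1=e_0^k$.

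An automorphism of $N$ that is trivial on $Z$ and on $N/Z$ is trivial. Thus $T^k\le C/D\le\mathrm{Aut}(T^k)$, and Lemma 2.5(4) gives $l(C/D)\le kt$, where $t=1+\nu(|\mathrm{Out}\,T|)$.

Now $T\le\mathrm{PGL}_{e_0}(q)$ acts faithfully on $\pi=(q^{e_0}-1)/(q-1)$ points. Lemma 2.6 gives $2^t<\pi$. This includes $T=A_6$, where $t=3$ and $\pi\ge9$, since $A_6$ lies in none of the projective groups with $\pi\le8$.

If $e_0=2$, it follows that $t\le\log q$. If $e_0\ge3$, then $t<(e_0-1)\log q+1$, while $1+\nu(f)\le f\le\log q$. In both cases $t+\nu(f)\le\frac32(e_0-1)\log q$. Hence
$$\nu(f)+l(C/D)\le\tfrac32k(e_0-1)\log q\le\tfrac32(e_1-1)\log q,$$
and (5.1) follows because $\kappa>\frac32$. ∎

*Proof of Theorem 1.2(5).* Let $G$ act primitively on a system $\Delta$ of $r\ge2$ blocks of size $s$. If $G^\Delta$ is not affine, then $l(G^\Delta)<\kappa\log r$ by Theorem 2.1(4). If $G^\Delta=V\rtimes H$ is affine, then $l(G^\Delta)=1+l(H)\le\kappa\log r$ by Theorem 5.1. By Lemma 2.3,
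$$l(G)\le\kappa\log r+\log s\le\kappa\log n.$$
Equality holds exactly when $s=1$ and $G=V\rtimes H$ with $H$ attaining equality in Theorem 5.1. ∎

### 5.6. Imprimitive Groups

*Proof of Corollary 1.4.* By Theorem 1.3, we may assume that $G$ is of alternating type. As $G$ is imprimitive, $j\ge2$.

If $(j,k)=(2,1)$, then imprimitivity forces $K_\omega=A_{a-2}$, so $K$ acts on ordered pairs. The centraliser of $K$ in $S_\Omega$ has order $2$, and $G$ induces a subgroup of $S_a$ on $K$. Hence $G\le S_a\times C_2$.

Otherwise $n\ge\binom a3$ with $k=1$, or $n\ge\binom a2^k$ with $k\ge2$. In both cases $a+k=O(n^{1/3})$, and the result follows from $b(G)\le a+k-2$ and $m(G)\ge2n/a$. ∎
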